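\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\AC}{\mathcal A\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\p}{\#p}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title[A product formula for generalized discriminants]{A product formula for generalized discriminants and the degree of arctic curves}
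\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Piorkowski's theorem on the discriminant of a linear family of meromorphic sections on a compact Riemann surface. The discriminant is written as the product of the derivatives of the section at its zeros, multiplied by powers of linear forms. One local computation, the same in every genus, shows that this expression is a polynomial with the required order of vanishing, and its degree can be read off. We recover the formula in terms of Riemann theta functions as a corollary, and we deduce the degree of the arctic curve of the (quasi-)periodic Aztec diamond.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A large random domino tiling of the Aztec diamond splits into regions with different local statistics. For uniform weights the interface is a circle, by the theorem of Jockusch, Propp and Shor \cite{JPS}. For doubly periodic weights there are three phases, called frozen, rough and smooth \cite{KOS06}, and the boundary of the rough region is known as the \emph{arctic curve}. General results on its algebraic nature can be found in \cite{ADPZ}, \cite{KO07}. Berggren and Borodin \cite{BB23} showed that for $k\times\ell$-periodic weights it is the locus where a certain meromorphic differential on the spectral curve acquires a multiple zero. For quasi-periodic weights see \cite{BB24}, \cite{BdT24}, and for other domains see \cite{BBG}.

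Starting from this description, Piorkowski \cite{Pio} proved that
\begin{equation}\label{DegFormula}
\textbf{degree of arctic curve}=6\cdot\#\textbf{smooth regions}+2\cdot\#\textbf{frozen regions}-6.
\end{equation}
The main theorem behind this formula, \cite[Thm.~4.5]{Pio}, concerns a linear family $\be(x)=x_0\eta_0+\dots+x_n\eta_n$ of meromorphic sections with $N$ zeros $Z_1,\dots,Z_N$ on a Riemann surface of genus $g$. It produces a homogeneous polynomial $\Delta_{\be}(x)$ of degree $2g-2+2N$, the \emph{$\be$-discriminant}, which vanishes exactly like $\prod_{i\ne j}\dist(Z_i,Z_j)$. The proof replaces the differences of roots in the classical discriminant by theta functions. One then has to remove the monodromy of the product, prove that the result is meromorphic, and cancel its spurious zeros and poles.

\medskip

In the present paper we start from another classical expression for the discriminant, the product of the values of the derivative at the roots. This has a meaning on any Riemann surface. Regard $\be(x)$ as a holomorphic section $s_x$ of a line bundle $\cM$, and fix a meromorphic section $\sigma$ of $\cK\otimes\cM$, where $\cK$ is the canonical bundle. We show that
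\begin{equation}\label{IntroFormula}
\Delta_{\be}(x)=\prod_{i=1}^N\frac{ds_x}{\sigma}(Z_i)\;\prod_{P}s_x(P)^{\ord_P\sigma}.
\end{equation}
Every factor is single-valued, and the degree is visibly $N+(2g-2+N)$. The proof consists of inserting the Weierstrass factorization of $s_x$ into \eqref{IntroFormula}. It uses neither theta functions nor Abel's theorem, and no separate argument is needed for genus $0$ or for common zeros of the $\eta_j$.

\medskip

Several ingredients have a long history. The number $2g-2+2N$ is the class of an immersed plane curve of degree $N$ and genus $g$ in the Pl\"ucker formulas \cite[Ch.~2.4]{GH94}, and arctic curves are studied as dual curves in \cite{KO07}. One could also obtain $\Delta_{\be}$ from Chow's theorem, as sketched in \cite[Sect.~3]{Pio}, and then find its degree by applying the Riemann--Hurwitz formula to a generic pencil. That route requires a comparison of multiplicities and yields no formula, and we use neither theorem.

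Products of the shape \eqref{IntroFormula} are familiar from Weil reciprocity and the Deligne pairing \cite{Del}, \cite[Ch.~XIII.5]{ACG}. The closest earlier results known to us are the following two. Kapadia \cite{Kap} relates the discriminant of a smooth projective variety to a Deligne pairing, which for an embedded curve is $\langle\cK\otimes\cM,\cM\rangle$. In \cite[Prop.~6.2]{Pio} the $\be$-discriminant is expressed through a resultant of $\be$ and its derivative, itself built from theta functions. Formula \eqref{IntroFormula} is an elementary version of the idea common to both. Our contribution is the observation that it can be verified directly, in the full generality of \cite{Pio}.

\subsection{Overview of the paper}
Section \ref{Sect:Models} lists the facts about the Aztec diamond that we take from the literature, and Section \ref{Sect:Definition} recalls the definition of $\be$-discriminants.

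Section \ref{Sect:Construction} contains the main result, Theorem \ref{mainTheorem}. The theta function formula follows in Corollary \ref{CorTheta}. These two statements together give all of \cite[Thm.~4.5]{Pio}.

In Section \ref{Sect:Arctic} we deduce \eqref{DegFormula}, that is, \cite[Thm.~5.3]{Pio}. This part does not depend on Corollary \ref{CorTheta}. No result proved in \cite{Pio} is used in our arguments.

\section{(Quasi-)periodic dimer models}\label{Sect:Models}

The weights of the model enter only through data of the following kind.

\begin{hypothesis}\label{HypAztec}
Let $\cR$ be a compact Riemann surface of genus $g$ with an antiholomorphic involution whose fixed set $X$ consists of ovals $X_0,\dots,X_g$. Let $A_1,\dots,A_4$ be nonempty finite sets lying, in this cyclic order, on four disjoint arcs of $X_0$. Their elements are called \emph{angles}, and $\p$ is the total number of angles. Let $\be(x)=x_0\eta_0+x_1\eta_1+x_2\eta_2$, where the meromorphic differentials $\eta_j$ satisfy:
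\begin{enumerate}[(i)]
\item they are real on $X$ and have zero integral over each of $X_1,\dots,X_g$;
\item their poles are simple and lie at the angles, and the residue of $\be(x)$ at each point of $A_i$ is a fixed positive multiple of $r_i(x)$, where
\[
r_1=x_0+x_1,\qquad r_2=-(x_0+x_2),\qquad r_3=x_0-x_1,\qquad r_4=-(x_0-x_2).
\]
\end{enumerate}
\end{hypothesis}

For a nondegenerate $k\times\ell$-periodic model \cite{BB23}, the surface $\cR$ is the spectral curve, with coordinates $(z,w)$ and genus $g=(k-1)(\ell-1)$. The sets $A_1,\dots,A_4$ consist of the $k$ zeros of $z$, the $\ell$ zeros of $w$, the $k$ poles of $z$ and the $\ell$ poles of $w$. All of these are simple and distinct, so $\p=2(k+\ell)$. The differentials are
\[
\eta_1=\frac{\ell}{2}\frac{dz}{z},\qquad \eta_2=-\frac k2\frac{dw}{w},\qquad \eta_0=-\eta_1-\eta_2-\omega,
\]
where $\omega$ has simple poles with residue $-\ell$ on $A_1$ and $k$ on $A_2$, no other poles, and zero periods over $X_1,\dots,X_g$. These conditions determine $\omega$, which is therefore real on $X$. The residues of $\be(x)$ are $\frac\ell2r_1,\frac k2r_2,\frac\ell2r_3,\frac k2r_4$, so Hypothesis \ref{HypAztec} holds. The differentials for quasi-periodic weights in \cite[Eq.~(25)]{BB24} are of the same type, up to a symmetry of the square.

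In these models there are $g$ smooth regions and $\p$ frozen regions, and the arctic curve is
\begin{equation}\label{DefAC}
\AC=\{(x_1,x_2)\in[-1,1]^2\colon \be(1,x_1,x_2)\text{ has a multiple zero}\},
\end{equation}
see \cite[Def.~4.7]{BB23} and \cite{BB24}. Here an angle at which the residue vanishes counts as a zero, in agreement with the next section. As in \cite{Pio}, this description is the only input from dimer theory.

\section{Definition of \texorpdfstring{$\be$}{eta}-discriminants}\label{Sect:Definition}

We follow \cite[Sect.~3]{Pio}. Let $\cR$ be any compact Riemann surface of genus $g$, let $\eta_0,\dots,\eta_n$ with $n\ge1$ be meromorphic sections of a line bundle $\mathcal L$, and put $\be(x)=\sum_jx_j\eta_j$ for $x\in\C^{n+1}$. Let $\mathsf P$ be the smallest effective divisor that dominates the pole divisors of all the $\eta_j$. Then $\be(x)$ can be viewed as a holomorphic section $s_x$ of
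\[
\cM=\mathcal L\otimes[\mathsf P],\qquad N=\deg\cM=\deg\mathcal L+\deg\mathsf P .
\]
By the \emph{zeros} of $\be(x)$ we mean the zeros $Z_1,\dots,Z_N$ of $s_x$, listed with multiplicity. A point at which every $s_x$ vanishes is a \emph{stationary zero}. The following is assumed throughout.

\begin{hypothesis}\label{HypEta}
The $\eta_j$ are linearly independent, and no point of $\cR$ is a multiple zero of every $s_x$.
\end{hypothesis}

Fix a metric $\dist$ on $\cR$ such that in each chart $\dist(R,S)/|\zeta(R)-\zeta(S)|$ extends to a positive continuous function of $(R,S)$.

\begin{definition}\label{DefDiscr}
A homogeneous polynomial $H$ of degree $d$ is an \emph{$\be$-discriminant} if there is a positive continuous function $\rho$ on $\C P^n$ such that
\begin{equation}\label{MainDef}
|x|^{-d}\,|H(x)|=\rho([x])\prod_{i\ne j}\dist(Z_i,Z_j),\qquad x\in\C^{n+1}\setminus\{0\}.
\end{equation}
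\end{definition}

The zero set of such an $H$ consists of those $x$ for which $s_x$ has a multiple zero. It is called the \emph{arctic hypersurface} in \cite{Pio}. The next lemma, a case of Bertini's theorem, shows that $H\not\equiv0$.

\begin{lemma}\label{LemSimple}
Some $s_x$ has only simple zeros.
\end{lemma}

\begin{proof}
Fix $x\neq0$. Having a multiple zero at a given point is a proper linear condition, so we can choose $y\notin\C x$ such that $s_y$ has no multiple zero at any zero of $s_x$. The Wronskian $s_x\,ds_y-s_y\,ds_x$ is not identically zero, so it has finitely many zeros. Each multiple zero of $s_y+ts_x$ is one of them. A given point occurs for at most one $t\in\C$, since otherwise it would be a multiple zero of both $s_x$ and $s_y$. Hence $s_y+ts_x$ has only simple zeros for all but finitely many $t$.
\end{proof}

\section{Construction of \texorpdfstring{$\be$}{eta}-discriminants}\label{Sect:Construction}

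\subsection{Genus \texorpdfstring{$0$}{0} case}
We begin with the identity that motivates the construction. If $f(z)=c\prod_{i=1}^N(z-z_i)$, then the discriminant of $f$ equals, up to sign,
\begin{equation}\label{Classical}
c^{2N-2}\prod_{i\ne j}(z_i-z_j)=c^{N-2}\prod_{i=1}^Nf'(z_i),
\end{equation}
see \cite[Ch.~12]{GKZ94}. View $f$ as a section of $\cM=\mathcal O(N)$ on $\C P^1$, so that $c$ is its value at $\infty$. The number $f'(z_i)$ is the quotient of $df$ by $dz$. As a section of $\cK\otimes\cM$, the form $dz$ has divisor $(N-2)\cdot\infty$, which accounts for the factor $c^{N-2}$. Read in this way, the right-hand side of \eqref{Classical} makes sense in every genus.

\subsection{Arbitrary genus}\label{Sect:Main}
Suppose that a holomorphic section $s$ of $\cM$ is represented by $f(\zeta)$ in a local trivialization and vanishes at $Z$. Then $f'(\zeta)\,d\zeta$ defines an element $ds(Z)$ of the fibre of $\cK\otimes\cM$ at $Z$. It does not depend on the trivialization, because $(hf)'=hf'$ at a zero of $f$.

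Choose a nonzero meromorphic section $\sigma$ of $\cK\otimes\cM$ which has neither a zero nor a pole at any stationary zero. To get one, take $s_x\,d(s_y/s_x)$ for independent $x,y$ and multiply it by a meromorphic function with suitable orders at the finitely many stationary zeros \cite[Ch.~VI.1]{Miranda}. Put $m_P=\ord_P\sigma$, so that
\begin{equation}\label{DegSigma}
\sum_Pm_P=2g-2+N.
\end{equation}
For $P\in\cR$ we fix a basis of the fibre $\cM_P$ and regard $L^P(x)=s_x(P)$ as a linear form in $x$. It is nonzero unless $P$ is stationary.

\begin{theorem}\label{mainTheorem}
Assume Hypothesis \ref{HypEta}. The function
\begin{equation}\label{DiscrDef}
\Delta_{\be}(x)=\prod_{i=1}^N\frac{ds_x(Z_i)}{\sigma(Z_i)}\;\prod_{P\colon m_P\ne0}L^P(x)^{m_P},
\end{equation}
defined off the hyperplanes $\{L^P=0\}$ with $m_P\ne0$, extends to a nonzero homogeneous polynomial of degree $2g-2+2N$. This polynomial is an $\be$-discriminant, and every $\be$-discriminant is a constant multiple of it.
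\end{theorem}

\begin{proof}
\emph{Local factorization.} Fix $x^*\ne0$ and a finite set $T\subset\cR$ containing the zeros of $s_{x^*}$ and the zeros and poles of $\sigma$. Around the points $P\in T$ take small disjoint coordinate discs $D_P$, with $\zeta(P)=0$, over which $\cM$ is trivialized. Functions on $D_P$ are understood to be defined on a slightly larger disc. By a \emph{unit} we mean a holomorphic function without zeros. On $D_P$ we have $\sigma=\zeta^{m_P}h(\zeta)\,d\zeta$ with a unit $h$. By the Weierstrass preparation theorem, for $x$ in a small ball $V$ around $x^*$ the section $s_x$ is represented on $D_P$ by
\begin{equation}\label{Weierstrass}
f(\zeta,x)=v(\zeta,x)\prod_{i\in I_P}(\zeta-\zeta_i).
\end{equation}
Here $v$ is a unit, the product is a polynomial in $\zeta$ with coefficients holomorphic in $x$, and the $\zeta_i$ are the coordinates of the zeros $Z_i$ in $D_P$. The sets $I_P$, which may be empty, partition $\{1,\dots,N\}$. The functions
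\[
a_P(x)=\prod_{i\in I_P}\zeta_i,\qquad b(x)=\prod_{P\in T}\ \prod_{i,j\in I_P,\ i\ne j}(\zeta_i-\zeta_j)
\]
are polynomials in these coefficients, hence holomorphic on $V$.

Write $F\doteq G$ if $F$ equals $G$ times a unit on $V$. Setting $\zeta=0$ in \eqref{Weierstrass} gives
\begin{equation}\label{Linear}
L^P\doteq a_P .
\end{equation}
Moreover, if $G(\zeta,w)$ is a unit on $D_P\times W$ with $W$ a ball, then by the residue theorem
\begin{equation}\label{Norm}
\prod_{i\in I_P}G(\zeta_i,w)=\exp\Big(\frac1{2\pi\I}\oint_{\partial D_P}\log G(\zeta,w)\,\frac{\partial_\zeta f(\zeta,x)}{f(\zeta,x)}\,d\zeta\Big)
\end{equation}
is a unit as a function of $(x,w)\in V\times W$.

\emph{The computation.} By \eqref{Weierstrass}, the zeros in $D_P$ contribute to \eqref{DiscrDef} the factor
\[
\prod_{i\in I_P}\frac{\partial_\zeta f(\zeta_i,x)}{\zeta_i^{m_P}h(\zeta_i)}
=\prod_{i\in I_P}\frac{v(\zeta_i,x)}{h(\zeta_i)}\;\cdot\;a_P^{-m_P}\prod_{i,j\in I_P,\ i\ne j}(\zeta_i-\zeta_j).
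\]
The first product on the right is a unit by \eqref{Norm}, and $a_P^{-m_P}$ cancels against $(L^P)^{m_P}$ by \eqref{Linear}. Multiplying over $P\in T$ we obtain
\begin{equation}\label{Key}
\Delta_{\be}\doteq b .
\end{equation}

\emph{Conclusion.} By \eqref{Key}, $\Delta_{\be}$ extends holomorphically to $\C^{n+1}\setminus\{0\}$, and by Lemma \ref{LemSimple} it is not identically zero. Scaling $x$ does not move the $Z_i$, so by \eqref{DegSigma} it is homogeneous of degree $N+(2g-2+N)$. A homogeneous holomorphic function on $\C^{n+1}\setminus\{0\}$ is a polynomial: it extends to the origin by Hartogs' theorem, and its Taylor series has terms of only one degree.

On $V$ the product $\prod_{i\ne j}\dist(Z_i,Z_j)$ equals $|b|$ times a positive continuous function, since zeros in different discs stay apart. Thus \eqref{Key} gives \eqref{MainDef}.

Finally, let $H$ be another $\be$-discriminant. By \eqref{MainDef} the homogeneous functions $H/\Delta_{\be}$ and $\Delta_{\be}/H$ are locally bounded on $\C^{n+1}\setminus\{0\}$, hence holomorphic there by Riemann's extension theorem. So they are polynomials with product $1$, and therefore constants.
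\end{proof}

\subsection{The theta function formula}
We now show that \eqref{DiscrDef} agrees with the expression in \cite{Pio}. Let $g\ge1$. Denote by $B$ the period matrix, by $\Lambda=\Z^g+B\Z^g$ the period lattice, by $u$ the multi-valued Abel map to $\C^g$, and by $\theta$ the Riemann theta function. For $\lambda=m'+Bm\in\Lambda$ we have
\begin{equation}\label{QuasiPer}
\theta(z\pm\lambda)=\exp\{-\pi\I\langle m,Bm\rangle\mp2\pi\I\langle m,z\rangle\}\,\theta(z).
\end{equation}
Let $e\in\C^g$ be such that $\theta(e)=0$ and $E(R,S)=\theta(u(S)-u(R)+e)\not\equiv0$. By \cite[Ch.~II, Lem.~3.4]{Tata1} there are points $R_k,S_k$, $1\le k\le g-1$, such that the divisor of $E$ on $\cR\times\cR$ is
\begin{equation}\label{DivE}
\text{diagonal}+\sum_k\{R_k\}\times\cR+\sum_k\cR\times\{S_k\}.
\end{equation}
Choose $Q$ different from all $S_k$, and a value $q$ of $u(Q)$. As in \cite{Pio}, we assume that none of $Q,R_k,S_k$ is a stationary zero. By Abel's theorem $\sum_iu(Z_i)$ is independent of $x$ modulo $\Lambda$, and we fix a representative $\Sigma\in\C^g$. Put
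\[
F(z_1,\dots,z_N)=\frac{\prod_{i\ne j}\theta(z_j-z_i+e)}{\prod_i\theta(q-z_i+e)^{2N}}.
\]

\begin{corollary}\label{CorTheta}
Let $\delta(x)=F(z_1,\dots,z_N)$, where the values $z_i$ of $u(Z_i)$ are chosen with $\sum_iz_i=\Sigma$. Then $\delta$ does not depend on this choice, and for some constant $c\ne0$
\begin{equation}\label{ThetaFormula}
\delta\cdot\frac{(L^Q)^{2N}\prod_{k}(L^{R_k})^{N+1}}{\prod_k(L^{S_k})^{N-1}}=c\,\Delta_{\be}.
\end{equation}
\end{corollary}

\begin{proof}
Replace one variable $z_a$ by $z_a+\lambda$, and write $\beta=\langle m,Bm\rangle$. By \eqref{QuasiPer} the numerator and the denominator of $F$ are multiplied by
\[
e^{-2\pi\I(N-1)\beta+4\pi\I\langle m,\sum_iz_i-Nz_a\rangle}\qquad\text{and}\qquad e^{-2\pi\I N\beta+4\pi\I N\langle m,q+e-z_a\rangle}.
\]
Their quotient depends on $\lambda$ and $\sum_iz_i$, but not on $a$. Hence all shifts may be moved to the first variable:
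\[
F(z_1+\lambda_1,\dots,z_N+\lambda_N)=F\big(z_1+{\textstyle\sum_i}\lambda_i,z_2,\dots,z_N\big),\qquad\lambda_i\in\Lambda .
\]
So a change of the values $z_i$ multiplies $F$ by a nonzero number that depends only on the old and the new sum, and equals $1$ if they agree. In particular $\delta$ is well defined.

Return to the local setting of the previous proof, with $Q,R_k,S_k\in T$, and compute the $z_i$ with a fixed branch of $u$ on each disc. Then $\sum_iz_i$ is continuous on $V$ with values in $\Sigma+\Lambda$, hence constant, and so $\delta\doteq F(z_1,\dots,z_N)$. By \eqref{DivE}, on $D_P\times D_{P'}$ the function $E$ is a unit times a factor $\zeta$ for each $R_k=P$, a factor $\zeta'$ for each $S_k=P'$, and the factor $\zeta-\zeta'$ if $P=P'$. Therefore
\[
\prod_{i\ne j}\theta(z_j-z_i+e)\doteq b\prod_k(a_{R_k}a_{S_k})^{N-1},\qquad
\prod_i\theta(q-z_i+e)\doteq a_Q\prod_ka_{R_k}.
\]
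Here the products of units are units by \eqref{Norm}. For the double product, apply \eqref{Norm} in each variable in turn and divide by the terms with $i=j$.

By \eqref{Linear} and \eqref{Key}, the left-hand side of \eqref{ThetaFormula} is now $\doteq b\doteq\Delta_{\be}$. Its quotient by $\Delta_{\be}$ is thus a homogeneous unit on $\C^{n+1}\setminus\{0\}$. Such a function and its reciprocal are both polynomials, so it is constant.
\end{proof}

\begin{remark}
Only the holomorphic sections $s_x$ were used above. To discard a divisor $\mathsf S$ of stationary zeros, one replaces $\cM$ by $\cM\otimes[-\mathsf S]$, and the degree drops by $2\deg\mathsf S$. This covers the discriminants used for the hexagon in \cite[Sect.~5.3]{Pio}. We do not revisit those models here.
\end{remark}

\section{Results on arctic curves}\label{Sect:Arctic}

From now on we assume Hypothesis \ref{HypAztec}. The residues show that $\eta_0,\eta_1,\eta_2$ are linearly independent and that $\mathsf P$ is the sum of the angles. Thus $N=2g-2+\p$.

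\subsection{Irreducibility of the discriminant}
We first locate the zeros for real $x$, by the sign-change count used in \cite{BB23}, \cite{BB24}.

\begin{lemma}\label{LemCount}
Let $x\in\R^3\setminus\{0\}$.
\begin{enumerate}[(a)]
\item Every multiple zero of $s_x$ lies on $X$.
\item If $|x_1|>|x_0|$ or $|x_2|>|x_0|$, then all zeros of $s_x$ are simple.
\item If $r_1(x)=0$, then $s_x$ has at least $N-1$ distinct zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the number of $i$ with $r_i=0$ plus the number of $i$ with $r_ir_{i+1}>0$, where indices are taken modulo $4$. We claim that $s_x$ has at least $N-2+\nu$ distinct zeros on $X$.

On each of $X_1,\dots,X_g$ the real form $\be(x)$ has integral zero, so it has at least two zeros. If two neighbouring angles carry nonzero residues of the same sign, then $\be(x)$ tends to infinity with opposite signs at the two ends of the arc between them, so it vanishes on that arc. This gives $|A_i|-1$ zeros when $r_i\ne0$, and one zero between $A_i$ and $A_{i+1}$ when $r_ir_{i+1}>0$. When $r_i=0$, the $|A_i|$ angles are themselves zeros. The total is $2g+\p-4+\nu=N-2+\nu$, as claimed.

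A multiple zero off $X$ and its mirror image would account for four further zeros, which proves (a). In (c) we have $\nu\ge1$. For (b), suppose that $|x_1|>|x_0|$, the other case being symmetric. Then $r_1r_3<0$, so each of $r_2,r_4$ either vanishes or has the sign of one of its two neighbours. Hence $\nu\ge2$.
\end{proof}

Part (b) shows that Hypothesis \ref{HypEta} holds. By Theorem \ref{mainTheorem}, $\Delta_{\be}$ exists and has degree
\begin{equation}\label{DegAztec}
2g-2+2N=6g+2\cdot\p-6 .
\end{equation}
The next argument follows the idea of \cite[Lem.~5.2]{Pio}. We include it in full, together with an explicit point at which $\Delta_{\be}$ vanishes to first order.

\begin{lemma}\label{LemIrr}
The polynomial $\Delta_{\be}$ is irreducible, and it divides every homogeneous polynomial that vanishes at all real zeros of $\Delta_{\be}$.
\end{lemma}

\begin{proof}
Near $S\in\cR$ write $s_x$ as $\langle x,\vec f(\zeta)\rangle$ with $\vec f$ holomorphic and $\C^3$-valued. If $S\in X$, we use a real chart and the trivialization $d\zeta$, or $d\zeta/\zeta$ at an angle, so that $\vec f$ is real on $X$. The $x$ for which $s_x$ has a multiple zero at $S$ form the kernel of the $2\times3$ matrix with rows $\vec f,\vec f\,'$ at $S$.

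Suppose that this kernel has dimension at least $2$. Its real dimension is then at least $4$, so it meets $\R^3$ nontrivially, and $S\in X$ by Lemma \ref{LemCount}(a). But then the matrix is real, so its kernel contains a real $x\neq0$ with $x_0=0$. This contradicts Lemma \ref{LemCount}(b).

The kernel is therefore always spanned by $\vec f\times\vec f\,'$. It defines a holomorphic map $\gamma\colon\cR\to\C P^2$, real on $X$, whose image is the zero set of $\Delta_{\be}$. By the identity theorem, a homogeneous polynomial that vanishes at $\gamma(S)$ for infinitely many $S$ vanishes on all of $\gamma(\cR)$. Some irreducible factor $p$ of $\Delta_{\be}$ has this property, so the Nullstellensatz gives $\Delta_{\be}=c\,p^m$.

To see that $m=1$, take an angle $S\in A_1$ and a real vector $x^*$ representing $\gamma(S)$. Since $s_{x^*}(S)=0$, we have $r_1(x^*)=0$. By Lemma \ref{LemCount}(c), $S$ is a double zero of $s_{x^*}$ and all other zeros are simple. Let $y=(1,0,0)$, so that $s_y(S)\ne0$. Near $S$ the equation $s_{x^*+ty}=0$ reads $t=\kappa\zeta^2+O(\zeta^3)$ with $\kappa\ne0$, and its two small solutions are at a distance comparable to $|t|^{1/2}$. By \eqref{MainDef}, $|\Delta_{\be}(x^*+ty)|$ is comparable to $|t|$ as $t\to0$. Hence $m=1$.

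Finally, a homogeneous polynomial that vanishes at the real zeros of $\Delta_{\be}$ vanishes on $\gamma(X_0)$, hence on $\gamma(\cR)$. It is divisible by $\Delta_{\be}$ by the Nullstellensatz.
\end{proof}

\subsection{Arctic curves of the Aztec diamond}

\begin{theorem}\label{ThmAztec}
Assume Hypothesis \ref{HypAztec}, and let $A(x_1,x_2)=\Delta_{\be}(1,x_1,x_2)$. Then $A$ is irreducible of degree $6g+2\cdot\p-6$, and
\[
\AC=\{(x_1,x_2)\in\R^2\colon A(x_1,x_2)=0\}.
\]
Every polynomial vanishing on $\AC$ is divisible by $A$, so that $A$ has minimal degree and \eqref{DegFormula} holds. For a nondegenerate $k\times\ell$-periodic model the degree equals $6k\ell-2(k+\ell)$.
\end{theorem}

\begin{proof}
By Lemma \ref{LemCount}(b), all real projective zeros of $\Delta_{\be}$ lie in the square $\{1\}\times[-1,1]^2$. By \eqref{DefAC} they are therefore exactly the points of $\AC$. In particular $\Delta_{\be}(0,1,0)\ne0$, so $A$ has the full degree \eqref{DegAztec}. Irreducibility and divisibility follow from Lemma \ref{LemIrr} by homogenizing. For the last claim insert $g=(k-1)(\ell-1)$ and $\p=2(k+\ell)$.
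\end{proof}

\begin{remark}
The polynomial with conjugate coefficients also vanishes on $\AC$, so $A$ is real up to a constant factor. An equation for the arctic curve is obtained from \eqref{DiscrDef} with the quadratic differential $\sigma=\eta_1\eta_2$. This choice is admissible, since $\vec f\ne0$ everywhere by the proof of Lemma \ref{LemIrr}, so that there are no stationary zeros.
\end{remark}

\end{document}
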